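\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\par\noindent\textbf{Proof:} }{\hfill$\square$\par\medskip}
\newenvironment{proofofthm}[1]{\par\noindent\textbf{Proof of Theorem #1:} }{\hfill$\square$\par\medskip}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}

\title{Transience From Linear Entropy Growth by a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Morris and Santhakumar used evolving sets to prove that simple random walk on a graph of bounded degree is transient if its entropy grows linearly, uniformly in the starting vertex. We give a short proof that needs only Markov's inequality and a union bound. It shows that the $t$-step transition probabilities decay exponentially in $\sqrt t$. We also show that uniform entropy growth of $K\log n$, with $K>3$, is already enough for transience.
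\end{abstract}

\section{Introduction}
Consider an infinite connected graph with vertex set $V$ and all degrees at most $d$. Write $X_0,X_1,\dots$ for simple random walk on it, $p$ for the transition matrix, and $\prob_x$ for the law of the walk started at $x$. The entropy after $n$ steps is
\[
E_n(x)=-\sum_{z\in V}p^n(x,z)\log p^n(x,z).
\]
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Morris and Santhakumar \cite{MS}]\label{main}
Suppose there is a constant $C>0$ such that
\begin{equation}\label{linear}
E_n(x)\geq Cn\qquad\text{for all $x\in V$ and $n\geq1$.}
\end{equation}
Then the walk is transient.
\end{theorem}
The question behind the theorem is due to Itai Benjamini. Examples in \cite{MS}, one of them due to Gady Kozma, show that neither the degree bound nor the uniformity in $x$ can be dropped.

The idea is to watch the walk in jumps of $n$ steps, and to call a jump \emph{rare} if its transition probability is exponentially small in $n$. Condition (\ref{linear}) forces each jump to be rare with probability bounded below, so among $n$ jumps there is very likely a rare one. A single rare jump spreads the walk so thinly that it is unlikely to be at any given vertex at any given later time. These are Lemmas \ref{rare} and \ref{spread}, and the proof is complete at the end of Section \ref{transience}. Section \ref{logarithmic} applies the same two lemmas under a much weaker hypothesis.

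\section{Entropy and the Probability of a Rare Jump}
\subsection{Background and notation}
The only earlier proof of Theorem \ref{main} that we know is the one in \cite{MS}. It begins by playing the entropy against the bound $d^n$ on the size of the support of $X_n$, to show that the walk escapes from small sets. It then runs the evolving set process of Morris and Peres \cite{MP} along a random sequence of times, and proves that the square root of the volume of the set contracts in expectation. From \cite{MS} we keep the idea of taking many steps at once, and Lemma \ref{rare} is a variant of the escape estimate \cite[Lemma 2]{MS}. Lemma \ref{spread} replaces everything that involves evolving sets.

Sorting outcomes by whether their probability is exponentially small is the familiar typical set device of information theory \cite[Chapter 3]{CT}. Peres and Zheng \cite{PZ} use it, together with the spectral profile, to show for symmetric walks on groups that return probabilities of size $e^{-o(\sqrt t)}$ force sublinear entropy. Our proof does not rely on any of these results.

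Logarithms are natural, and $d\geq2$ because the graph is infinite and connected. We use two facts about the walk. First, every path of length $n$ has probability at least $d^{-n}$, so
\begin{equation}\label{atoms}
p^n(x,X_n)\geq d^{-n}\qquad \prob_x\text{-almost surely.}
\end{equation}
Second, the degrees form a stationary measure, so for all $y\in V$ and $s\geq0$,
\begin{equation}\label{columns}
\sum_{z\in V}p^s(z,y)\leq\sum_{z\in V}\deg(z)\,p^s(z,y)=\deg(y)\leq d.
\end{equation}

\subsection{Rare jumps are common}
The first lemma is Markov's inequality in its reverse form.

\begin{lemma}\label{rare}
For all $x\in V$, $n\geq1$ and $a\geq0$,
\[
\prob_x\big(p^n(x,X_n)\leq e^{-a}\big)\geq\frac{E_n(x)-a}{n\log d}.
\]
\end{lemma}
\begin{proof}
The random variable $Z=-\log p^n(x,X_n)$ has mean $E_n(x)$, and $Z\leq n\log d$ by (\ref{atoms}). Hence $Z\leq a+(n\log d)\,\ind(Z\geq a)$. Take expectations.
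\end{proof}

\section{Relating Transience and Rare Jumps}\label{transience}

\begin{lemma}\label{spread}
Let $n,k\geq1$ be integers and let $c,\varepsilon>0$. Suppose that $\prob_x\big(p^n(x,X_n)\leq\varepsilon\big)\geq c$ for every $x\in V$. Then for all $x,y\in V$ and $t\geq kn$,
\[
p^t(x,y)\leq e^{-ck}+kd\varepsilon.
\]
\end{lemma}
\begin{proof}
For $1\leq j\leq k$, let $R_j=\{p^n(X_{(j-1)n},X_{jn})\leq\varepsilon\}$ be the event that the $j$th jump is rare. Given the walk up to time $(j-1)n$, this event has probability at least $c$. So the probability that none of $R_1,\dots,R_k$ occurs is at most $(1-c)^k\leq e^{-ck}$.

Wherever the $j$th jump starts, the probability that it is rare and lands at a given vertex $z$ is at most $\varepsilon$, by the definition of $R_j$. Thus the Markov property and (\ref{columns}) give
\[
\prob_x(R_j,\,X_t=y)=\sum_{z\in V}\prob_x(R_j,\,X_{jn}=z)\,p^{t-jn}(z,y)\leq\varepsilon\sum_{z\in V}p^{t-jn}(z,y)\leq d\varepsilon.
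\]
A union bound over $j$ finishes the proof.
\end{proof}

\begin{proofofthm}{\ref{main}}
Let $n\geq1$. By (\ref{linear}) and Lemma \ref{rare} with $a=Cn/2$, the hypothesis of Lemma \ref{spread} holds with $\varepsilon=e^{-Cn/2}$ and $c=C/(2\log d)$. Taking $k=n$, we get
\begin{equation}\label{decay}
p^t(x,y)\leq e^{-cn}+dn\,e^{-Cn/2}\qquad\text{for all $x,y\in V$ and $t\geq n^2$.}
\end{equation}
There are $2n+1$ integers $t$ with $n^2\leq t<(n+1)^2$. Therefore
\[
\sum_{t\geq1}p^t(x,x)\leq\sum_{n\geq1}(2n+1)\big(e^{-cn}+dn\,e^{-Cn/2}\big)<\infty,
\]
and the walk is transient.
\end{proofofthm}

With $n=\lfloor\sqrt t\rfloor$, inequality (\ref{decay}) shows that $\sup_{x,y}p^t(x,y)=O(e^{-\kappa\sqrt t})$, where $\kappa>0$ depends only on $C$ and $d$.

\section{Sufficiency of Logarithmic Entropy Growth}\label{logarithmic}
The series in the last proof converges with room to spare. A different choice of parameters gives a stronger theorem.

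\begin{theorem}\label{logthm}
Suppose there are constants $K>3$ and $n_0\geq2$ such that $E_n(x)\geq K\log n$ for all $x\in V$ and $n\geq n_0$. Then the walk is transient.
\end{theorem}
\begin{proof}
Fix $b$ with $3<b<K$ and an integer $A$ with $A(K-b)\geq3\log d$. Let $n\geq n_0$. By Lemma \ref{rare} with $a=b\log n$, the hypothesis of Lemma \ref{spread} holds with
\[
\varepsilon=n^{-b},\qquad c=\frac{(K-b)\log n}{n\log d}.
\]
Taking $k=An$ gives $p^t(x,x)\leq n^{-3}+Ad\,n^{1-b}$ for all $t\geq An^2$. There are $A(2n+1)$ integers $t$ with $An^2\leq t<A(n+1)^2$, and
\[
\sum_{n\geq n_0}A(2n+1)\big(n^{-3}+Ad\,n^{1-b}\big)<\infty
\]
because $b>3$. Hence $\sum_t p^t(x,x)<\infty$.
\end{proof}

We make no claim that the constant $3$ is optimal, but the order $\log n$ is. Simple random walk on $\mathbf{Z}^2$ is recurrent, and it satisfies $\sup_z p^n(x,z)=O(1/n)$, so that $E_n(x)\geq\log n-O(1)$ uniformly in $x$.

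\end{document}
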